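\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\renewcommand{\thelemma}{L\arabic{lemma}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\FDR}{\mathrm{FDR}}
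\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\op}{o_{\rm p}}
\newcommand{\Op}{O_{\rm p}}

\title{\large\bf Exact False Discovery Rate Control in High-Dimensional Linear Models\\ Using Model-X Knockoffs and Independent $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a single model-X knockoff copy we construct two paired sets of $p$-values, one of which is exactly independent and uniform under the null hypotheses. The Benjamini-Hochberg procedure at level $\alpha$ then has false discovery rate (FDR) exactly $\pi_0\alpha$, where $\pi_0$ is the proportion of nulls. This holds for every sample size, dimension, covariate distribution and response model. Two-step procedures based on the pairs also control the FDR in finite samples. Chang, Li, Tang and Zhu (2025) obtained such guarantees asymptotically, assuming sparsity below $n^{1/2}$ and the presence of strong signals. Under their conditions, our exact procedures lose no power asymptotically. With $s=o(d)$ signals among $d$ variables, they attain oracle efficiency whenever $s\log(ed/s)=o(n)$, and this range cannot be enlarged. We also prove that the original debiased procedures have FDR $\pi_0\alpha+o(1)$ with no signal condition.
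\end{abstract}

\noindent{\sl Keywords:} Benjamini-Hochberg procedure, debiased estimator, false discovery rate, finite-sample inference, model-X knockoff, randomization test.

\section{Introduction}

\subsection{Overview}

The Benjamini-Hochberg (BH) procedure \citep{BH} is best understood when the null $p$-values are uniform, independent of one another, and independent of the other $p$-values. Its false discovery rate (FDR) at level $\alpha$ is then exactly $\pi_0\alpha$, where $\pi_0$ is the proportion of true null hypotheses. The usual $p$-values for regression coefficients do not have this structure.

The knockoff filter \citep{BC,CFJL} bypasses $p$-values and controls the FDR in finite samples, but it cannot report a nonempty list of fewer than $1/\alpha$ discoveries. \citet{ST} put knockoffs to a different use. With $n$ observations, $d\le n/2$ variables and Gaussian errors, they obtain two independent least squares estimators, the second of which has independent components. Screening with the first and applying BH to the second controls the FDR in finite samples. \citet{BR} extend the screening step to more general weights, again in low dimensions.

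\subsection{High-dimensional multiple testing}

\citet{CLTZ} carry the paired construction to high dimensions by debiasing the Lasso on a design augmented with model-X knockoffs. Their Theorem 1 gives asymptotic FDR control for BH. It assumes Gaussian errors, a well-conditioned sub-Gaussian design, a precision matrix of bounded $\ell_1$-norm, and
\[
s\ll n^{1/2}(\log d)^{-3/2},\qquad \log d\ll n^{1/(5+2\vartheta)},
\]
where $s$ is the number of nonzero coefficients and $\vartheta>0$. It also needs a \emph{signal condition}: at least $\log\log d$ coefficients must exceed a specified multiple of $(n^{-1}\log d)^{1/2}$. Their Theorem 2, for the two-step procedure, further requires $s\lesssim n^{1/2}(\log d)^{-5/2-2\vartheta}$ and row sparsity of the precision matrix. The guarantees of \citet{JJ} for the debiased Lasso without knockoffs are also asymptotic.

In the model-X setting, the conditional randomization test \citep{CFJL,LKJR} gives valid but dependent $p$-values. \citet{WJ} justify BH for them asymptotically in a Gaussian linear model. Finite-sample control can be obtained by replacing BH with a sequential or recalibrated rule \citep{LC,ALM,FL,LR}. Closest in spirit to our work, \citet{BSSC} obtain independent $p$-values in genetic trio studies by masking part of the data.

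\subsection{Motivation, the framework, and our contributions}

We ask whether the independence behind the result of \citet{CLTZ} can be made exact at no first-order cost in power. A null variable can be swapped with its knockoff separately in each observation. It therefore supplies $n$ independent fair signs, enough for a randomization $p$-value of its own. These $p$-values are independent if no test uses the signs on which another test relies.

The difficulty is that hiding the signs of a relevant variable turns its effect into noise for all the other tests. We resolve this by hiding the signs of each variable at a rate that decreases with its estimated effect. A weak variable keeps nearly all of its signs. A strong one keeps few, but still enough to be detected. Our results are as follows.
\begin{itemize}
\item BH has FDR exactly $\pi_0\alpha$, and the two-step procedure has finite-sample control, with no condition on sparsity, signals, dimension or response model (Theorems \ref{t1} and \ref{t2}). Under the conditions of \citet{CLTZ}, no power is lost asymptotically (Theorem \ref{t6}).
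\item For $s=o(d)$, oracle efficiency is attained throughout the range $s\log(ed/s)=o(n)$, and a weighted procedure adds up the information in the two statistics (Theorem \ref{t3}). No procedure can enlarge this range (Theorem \ref{t4}).
\item For the unmodified debiased statistics, the signal condition and the extra hypotheses for the two-step procedure can all be deleted, and the FDR is $\pi_0\alpha+o(1)$ (Theorem \ref{t5}).
\end{itemize}

Several ingredients are borrowed. Observation-wise comparisons with a synthetic copy appear in \citet{WW} and \citet{RTN}, and fitting on held-out data in \citet{TVZRB}. Weighted BH is due to \citet{GRW}. Its use with calibrated first-stage evidence follows \citet{IWR} and \citet{BR}. To our knowledge, the graded masking scheme and the resulting combination of exact independence with oracle efficiency are new.

\subsection{Notation and organization}

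We write $[m]=\{1,\ldots,m\}$ and $I(\cdot)$ for an indicator. Vector norms are $|\cdot|_q$. For a matrix, $|\cdot|_\infty$ is the largest absolute entry and $\|\cdot\|_1$ is the largest absolute column sum. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$. Let $\Phi$ be the standard normal distribution function and $G(t)=2\{1-\Phi(t)\}$. The relation $a\ll b$ means $a/b\to0$. Positive constants $c$ and $C$ may change from line to line.

Section \ref{s2} describes the procedures, Section \ref{s3} states the results, and Section \ref{s4} discusses their limits. All proofs are in the Supplementary Material.

\section{Methodology}\label{s2}

\subsection{Setting and background}

Let $(\bx_i,\tilde\bx_i,y_i)$, $i\in[n]$, be independent copies of $(\bx,\tilde\bx,y)$, where $\tilde\bx$ is a model-X knockoff of $\bx\in\mathbb R^d$. That is:
\begin{itemize}
\item[(a)] for every $j$, exchanging $x_j$ and $\tilde x_j$ preserves the law of $\bz=(\bx^\top,\tilde\bx^\top)^\top$;
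\item[(b)] $\tilde\bx$ and $y$ are independent given $\bx$.
\end{itemize}
We take $\bz$ to be centered, with known nonsingular covariance
\[
\bG=\begin{pmatrix}\bS&\bS-\bD\\ \bS-\bD&\bS\end{pmatrix},\qquad \bD={\rm diag}(D_1,\ldots,D_d).
\]
This assumption is not needed for Theorem \ref{t1}. The vectors $\bu=(\bx+\tilde\bx)/2$ and $\bv=(\bx-\tilde\bx)/2$ sum to $\bx$ and are uncorrelated. Their covariances are $\bS_u=\bS-\bD/2$ and $\bD/2$.

The null set $\cH_0$ may be any set of indices $j$ for which $y$ is independent of $x_j$ given $\bx_{-j}$. In the linear model
\begin{equation}\label{lm}
y=\bx^\top\bbeta+\varepsilon,\qquad \varepsilon\text{ independent of }\bz,
\end{equation}
we take $\cH_0=\{j:\beta_j=0\}$. Put $\cH_1=[d]\setminus\cH_0$, $s=|\cH_1|$ and $\pi_0=1-s/d$. For a rejection set $S$, let
\[
\FDP=\frac{|S\cap\cH_0|}{|S|\vee1},\qquad \FDR=\E(\FDP),\qquad \Psi=\frac{\E|S\cap\cH_1|}{s}.
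\]

We recall the statistics of \citet{CLTZ}. Let $\bZ$ have rows $\bz_i^\top$, and let $\hat\bG=n^{-1}\bZ^\top\bZ$. The Lasso $\hat{\boldsymbol\gamma}$ minimizes $n^{-1}|\mathbf y-\bZ\boldsymbol\gamma|_2^2+\varrho_1|\boldsymbol\gamma|_1$. The matrix $\hat\bTh$ has the smallest entrywise $\ell_1$-norm subject to $|\hat\bG\bTh-\bI_{2d}|_\infty\le\varrho_2$. The noise level is estimated by the scaled Lasso $\hat\sigma_\db$ with penalty $\varrho_3$ \citep{SZ}. With $\bT=\left(\begin{smallmatrix}\bI_d&\bI_d\\ \bI_d&-\bI_d\end{smallmatrix}\right)$, the statistics $t^\db_{1,j}$ and $t^\db_{2,j}$ are components $j$ and $j+d$ of
\[
n^{1/2}\hat\sigma_\db^{-1}\{{\rm diag}(\bT\hat\bTh^\top\hat\bG\hat\bTh\bT^\top)\}^{-1/2}\,\bT\{\hat{\boldsymbol\gamma}+n^{-1}\hat\bTh^\top\bZ^\top(\mathbf y-\bZ\hat{\boldsymbol\gamma})\}.
\]
We call $G(|t^\db_{l,j}|)$ the \emph{debiased $p$-values}.

\subsection{Multiple testing with exactly independent $p$-values}

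Choose $\eta\in(0,1/2)$ and $\theta\in(0,1]$. The choice $\theta=1$ gives the counterpart of the debiased pair. Reserve the last $n_2=\lceil\eta n\rceil$ observations as a pilot sample, and put $n_1=n-n_2$. From the pilot sample compute any $\bb\in\mathbb R^d$ and $\hat\sigma>0$. Define
\begin{equation}\label{rates}
w_j=\min\Big(\frac{b_j^2}{\hat\sigma^2},1\Big),\quad
h=\max\Big\{x\in(0,1]:\sum_{j=1}^d\min(w_j,x)\le\eta\Big\},\quad
q_j=\frac{h}{\max(w_j,h)}.
\end{equation}
Thus $\sum_jq_jw_j\le\eta$.

Declare each row $i\in[n_1]$ \emph{closed} with probability $\theta$, and \emph{open} otherwise. In a closed row, draw $m_{i,j}\sim{\rm Bernoulli}(q_j)$ for each $j$. In an open row, set every $m_{i,j}=0$. Given the pilot sample, these draws are independent of each other and of the remaining data. The sign of $v_{i,j}$ is \emph{hidden} when $m_{i,j}=1$. The following quantities use no hidden sign:
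\[
r_i=y_i-\sum_{k=1}^db_k\{u_{i,k}+(1-m_{i,k})v_{i,k}\},\qquad
\chi_{i,j}=I\Big(\sum_{k\ne j}m_{i,k}w_k<1\Big),
\]
\[
a_{i,j}=\frac{(\bS_u^{-1}\bu_i)_j}{(\bS_u^{-1})_{j,j}}\ \text{ in a closed row},\qquad
a_{i,j}=\frac{(\bS^{-1}\bx_i)_j}{(\bS^{-1})_{j,j}}\ \text{ in an open row}.
\]
The factor $\chi_{i,j}$ discards rows in which the hidden effects of other variables are large. The paired scores and statistics are
\begin{equation}\label{scores}
\zeta^{(1)}_{i,j}=\chi_{i,j}a_{i,j}(r_i+b_ja_{i,j}),\qquad
\zeta^{(2)}_{i,j}=\chi_{i,j}m_{i,j}v_{i,j}r_i,\qquad
t_{l,j}=\frac{\sum_i\zeta^{(l)}_{i,j}}{\{\sum_i(\zeta^{(l)}_{i,j})^2\}^{1/2}},
\end{equation}
with sums over $[n_1]$ and $0/0=0$. Let $t^*_{l,j}$ be the same statistic after the scores are multiplied by independent fair signs, and let $\PP^*$ denote probability over these signs. With independent uniform variables $U_{l,j}$, put
\[
P^{(l)}_j=\PP^*(|t^*_{l,j}|>|t_{l,j}|)+U_{l,j}\PP^*(|t^*_{l,j}|=|t_{l,j}|),\qquad
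Q_j=\frac1d\sum_{k=1}^dI(|t_{1,k}|\ge|t_{1,j}|).
\]
Hoeffding's inequality gives
\begin{equation}\label{hoef}
P^{(l)}_j\le2\exp(-t_{l,j}^2/2).
\end{equation}

Fix $\alpha\in(0,1)$. Given weights $W_j\ge0$, define
\begin{equation}\label{wbh}
R=\max\Big\{0\le k\le d:\sum_{j=1}^dI\big(P^{(2)}_j\le\alpha W_jk/d\big)\ge k\Big\},
\end{equation}
and reject the $R$ hypotheses with $P^{(2)}_j\le\alpha W_jR/d$. We consider three choices.
\begin{description}
\item[Algorithm 1 (BH).] $W_j=1$.
\item[Algorithm 2 (Bonferroni-BH).] The \emph{sign version} uses $W_j=\alpha^{-1/2}I(P^{(1)}_j\le\alpha^{1/2})$. The \emph{rank version} uses $W_j=\alpha^{-1/2}I(Q_j\le\alpha^{1/2})$.
\item[Algorithm 3 (rank-weighted BH).] $W_j=2/\{Q_j\log^2(e^2/Q_j)\}$.
\end{description}
With the debiased $p$-values in place of $P^{(l)}_j$, Algorithm 1 and the sign version of Algorithm 2 are the two algorithms of \citet{CLTZ}.

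Enumerating sign vectors is unnecessary. If each $P^{(l)}_j$ is replaced by the bound \eqref{hoef}, the FDR identities in Theorems \ref{t1} and \ref{t2} become upper bounds and Theorem \ref{t3} is unchanged, by the same proofs.

\subsection{Selection of $(\bb,\hat\sigma,\eta)$}\label{s23}

These choices matter for power only. In model \eqref{lm} with error variance $\sigma^2$, we want
\begin{equation}\label{pilot}
|\bb-\bbeta|_2^2=\op(\eta\sigma^2),\qquad \hat\sigma/\sigma=1+\op(1).
\end{equation}
Suppose that Conditions \ref{c1} and \ref{c2} below hold and that $s\le s_0$, with $s_0\log(ed/s_0)\ll n_2$. Least squares over $s_0$-sparse vectors has squared estimation and prediction errors $\Op\{\sigma^2s_0\log(ed/s_0)/n_2\}$ \citep{RWY}. With $\hat\sigma^2$ its mean squared residual, \eqref{pilot} therefore holds if $s_0\log(ed/s_0)\ll\eta^2n$. The square-root Slope attains the same rate by convex optimization and without knowledge of $s_0$ \citep[Theorem 6.1]{Der}. The scaled Lasso suffices if $s\log d\ll\eta^2n$.

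The choice $\eta=\{s_0\log(ed/s_0)/n\}^{1/3}$ covers the whole range $s_0\log(ed/s_0)\ll n$. The choice $\eta=1/\log d$ needs no sparsity bound and covers $s\ll n(\log d)^{-3}$.

\section{Theoretical guarantees}\label{s3}

\subsection{Overview}

The finite-sample results need nothing beyond Section \ref{s2}. The conditions below are used to study power and the debiased statistics. Limits are taken as $n,d\to\infty$, with $\alpha$ and $\theta$ fixed. When $s\ge1$, we write $L=\log(ed/s)$.

\begin{condition}\label{c1}
Model \eqref{lm} holds with $\varepsilon\sim\mathcal N(0,\sigma^2)$.
\end{condition}

\begin{condition}\label{c2}
The eigenvalues of $\bG$ lie in $[C_{\min},C_{\max}]$ and $\|\bG^{-1/2}\bz\|_{\psi_2}\le\kappa$, for positive constants $C_{\min}$, $C_{\max}$ and $\kappa$.
\end{condition}

\begin{condition}\label{c3}
We have $s\ge1$ and $sL\ll\eta^2n$, and \eqref{pilot} holds.
\end{condition}

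\begin{condition}\label{c4}
$\|\bG^{-1}\|_1\le M$ for a constant $M$. The parameters $\varrho_1,\varrho_2,\varrho_3$ are of order $\varrho=(n^{-1}\log d)^{1/2}$ and exceed the multiples of $\varrho$ prescribed by \citet{CLTZ}.
\end{condition}

Conditions \ref{c1}, \ref{c2} and \ref{c4} are taken from \citet{CLTZ}. Condition \ref{c4} concerns only the debiased statistics. None of the conditions bounds a nonzero coefficient from above or below.

\subsection{Main results}

Let $\cF$ be the $\sigma$-field generated by all the data and auxiliary variables except the hidden signs and the $U_{2,j}$. The weights of Algorithms 1--3 are $\cF$-measurable.

\begin{theorem}\label{t1}
For all $n$ and $d$ and every law satisfying {\rm(a)} and {\rm(b)}, the variables $\{P^{(2)}_j\}_{j\in\cH_0}$ are independent and uniform on $(0,1)$, conditionally on $\cF$ and $\{P^{(2)}_j\}_{j\in\cH_1}$. Algorithm 1 has $\FDR=\pi_0\alpha$.
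\end{theorem}

\begin{theorem}\label{t2}
Let the weights be $\cF$-measurable and put $\bar W=d^{-1}\sum_{j\in\cH_0}W_j$. Then $\FDR\le\alpha\E(\bar W)$. If $\alpha\max_jW_j\le1$, equality holds, and for every integer $K\ge1$ and every $\epsilon>0$,
\[
\PP(R\ge K,\ |\FDP-\alpha\bar W|>\epsilon)\le1/(K\epsilon^2).
\]
In particular, for all $n$ and $d$:
\begin{itemize}
\item[\rm(i)] Algorithm 3 and the rank version of Algorithm 2 have $\FDR\le\alpha$;
\item[\rm(ii)] if $\bz$ is Gaussian, the sign version of Algorithm 2 has $\FDR=\pi_0\alpha$.
\end{itemize}
\end{theorem}

To describe power, define the information in the two statistics and the corresponding means:
\[
J_{1,j}=\frac{1-\theta}{(\bS^{-1})_{j,j}}+\frac{\theta}{(\bS_u^{-1})_{j,j}},\qquad
J_{2,j}=\frac{\theta D_j}2,\qquad \mu_{l,j}=\frac{(nJ_{l,j})^{1/2}\beta_j}{\sigma}.
\]
For a vector $\mathbf J=(J_j)_{j\in[d]}$, let
\[
\psi(\mathbf J,\delta)=\frac1s\sum_{j\in\cH_1}\Phi\Big\{\frac{(nJ_j)^{1/2}|\beta_j|}{\sigma}-(1+\delta)\sqrt{2L}\Big\}.
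\]
An oracle who applies BH to independent $\mathcal N\{(nJ_j)^{1/2}\beta_j/\sigma,1\}$ statistics has power $\psi(\mathbf J,0)+o(1)$ when $s=o(d)$; see Section \ref{a5}.

\begin{theorem}\label{t3}
There are constants $\eta_0,C>0$, depending only on $(C_{\min},C_{\max},\kappa,\theta)$, with the following property. If Conditions \ref{c1}--\ref{c3} hold, $s=o(d)$ and $\eta\le\eta_0$, then
\begin{align*}
\Psi&\ge\psi(\mathbf J_2,C\eta)-o(1)&&\text{for Algorithm 1 and both versions of Algorithm 2},\\
\Psi&\ge\psi(\mathbf J_1+\mathbf J_2,C\eta)-o(1)&&\text{for Algorithm 3}.
\end{align*}
\end{theorem}

\begin{remark}
As $t\to\infty$, we have $\Phi\{\mu-(1+\delta)t\}\ge\Phi\{(1-2\delta)\mu-t\}-o(1)$ uniformly in $\mu\ge0$ and $\delta\in[0,1/2]$; consider $\mu\ge t/2$ and $\mu<t/2$ separately. Each algorithm is thus asymptotically at least as powerful as its oracle with $\{1-O(\eta)\}n$ observations. By Section \ref{s23}, we can take $\eta\to0$ whenever $sL\ll n$. This is what we mean by oracle efficiency. If $sL^2\ll n$, we can take $\eta\ll L^{-1/2}$, and the lower bounds become $\psi(\cdot,0)-o(1)$. Finally, $J_{1,j}+J_{2,j}\ge(1-\theta)/(\bS^{-1})_{j,j}$. For small $\theta$, Algorithm 3 therefore comes arbitrarily close to the information of the debiased Lasso without knockoffs.
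\end{remark}

The next result gives two limits on what is possible.

\begin{theorem}\label{t4}
Let Condition \ref{c1} hold and let $\bx\sim\mathcal N(\mathbf0,\bS)$.
\begin{itemize}
\item[\rm(i)] Let $\bS=\bI_d$, $s=o(d)$ and $sL\ge c_0n$ for a constant $c_0>0$. Let $\mathcal B$ consist of the vectors with $s$ entries equal to $(1+\epsilon)\sigma(2L/n)^{1/2}$ and the rest zero. If $\epsilon=\epsilon(c_0)>0$ is small enough, every procedure with $\max_{\bbeta\in\mathcal B}\FDR\le\alpha+o(1)$ has $\limsup_n\min_{\bbeta\in\mathcal B}\Psi<1$.
\item[\rm(ii)] Let $P_1,\ldots,P_d$ be any $p$-values that are independent and uniform when $\bbeta=\mathbf0$, whatever the value of $\sigma$. For all $\bbeta$ and all $\tau_j\ge0$,
\[
\sum_{j\in\cH_1}\big[\tau_j^2\,\PP\{P_j\le G(\tau_j)\}-2\log2\big]\le n\log(1+\bbeta^\top\bS\bbeta/\sigma^2).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In part {\rm(i)}, $J_{1,j}+J_{2,j}=1$, so the oracle power tends to one. The same holds for $\mathbf J_2$ if $\theta=1$ and $\bD$ is close to $2\bI_d$. Hence the range $sL\ll n$ is sharp.

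For part {\rm(ii)}, take $\bbeta=\sigma(\ell_n/n)^{1/2}\mathbf c$, where $\mathbf c$ is fixed with finite support and $\ell_n\to\infty$. Suppose that $G^{-1}(P_j)\ge\{1-\op(1)\}(nJ_j)^{1/2}|\beta_j|/\sigma$ on that support. Then $\sum_jJ_jc_j^2\le\{1+o(1)\}\mathbf c^\top\bS\mathbf c+o(1)$. With $J_j=D_j/2$, this is the knockoff constraint $\bD\preceq2\bS$ on those coordinates. So every construction of independent $p$-values faces this constraint. \citet{LF} study its effect on the fixed-design knockoff filter.
\end{remark}

\subsection{Further development: the debiased procedures}

Entrywise signs also allow us to couple the debiased statistics with exactly independent normal variables. This gives the following theorem.

\begin{theorem}\label{t5}
Let Conditions \ref{c1}, \ref{c2} and \ref{c4} hold, with $0\le s\ll n^{1/2}(\log d)^{-3/2}$ and $\log d\ll n^{1/5}$. Then both algorithms of \citet{CLTZ} have $\FDR=\pi_0\alpha+o(1)$. Moreover, $\PP(R\ge K_n,\ |\FDP-\pi_0\alpha|>\epsilon)\to0$ for every $\epsilon>0$ and every $K_n\to\infty$.
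\end{theorem}

The signal condition forces $R\to\infty$ in probability, by Step 1 of their proofs. Theorem \ref{t5} therefore contains their Theorems 1 and 2. It also covers weak signals and the global null, where the FDP need not concentrate.

Let $\Psi^\db$ be the power of the corresponding algorithm with debiased $p$-values.

\begin{theorem}\label{t6}
Let the conditions of Theorem \ref{t5} hold with $s\ge1$. Take $\theta=1$, $\eta=1/\log d$, and a pilot estimator satisfying \eqref{pilot}, such as the scaled Lasso.
\begin{itemize}
\item[\rm(i)] If $s=o(d)$, then $\Psi^\db=\psi(\mathbf J_2,0)+o(1)$ for both algorithms.
\item[\rm(ii)] Algorithm 1 and the sign version of Algorithm 2 satisfy $\Psi\ge\Psi^\db-o(1)$. So does the rank version if $s=o(d)$.
\item[\rm(iii)] The sign version of Algorithm 2 has $\FDR=\pi_0\alpha+o(1)$, whether or not $\bz$ is Gaussian.
\end{itemize}
\end{theorem}

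\begin{remark}
By part {\rm(i)}, the power gain from the Bonferroni step vanishes in the sparse limit. The gain from Algorithm 3 persists. For $\bS=\bD=\bI_d$, it amounts to doubling the sample size.
\end{remark}

\section{Discussion}\label{s4}

One knockoff copy is enough for exactly independent $p$-values in any dimension, and sparsity is needed only for power. Some questions remain. Exact validity requires exact knockoffs, whereas \citet{CLTZ} also treat estimated covariances asymptotically. To reach efficiency one over the whole range, we choose $\eta$ from an upper bound on $s$; a fixed $\eta$ gives efficiency $1-O(\eta)$. We do not know whether $sL^2\ll n$ is needed to match the oracle power up to an additive $o(1)$. Lastly, our power results are asymptotic, and we have not studied the procedures numerically.

\clearpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

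Section \ref{A} proves the theorems. Lemma \ref{l1} collects standard facts about weighted BH. Lemma \ref{l2} describes the statistics \eqref{scores} and underlies the power results. Lemmas \ref{l3} and \ref{l4} concern the debiased statistics. The lemmas are proved in Section \ref{B}. Throughout, write $v_{i,j}=\xi_{i,j}|v_{i,j}|$, where $\xi_{i,j}$ is an independent fair sign if $v_{i,j}=0$.

\section{Proofs of Theorems \ref{t1}--\ref{t6}}\label{A}

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{lemma}\label{l1}
Apply \eqref{wbh} to almost surely positive $p$-values $P_1,\ldots,P_d$. Suppose that the null $p$-values are independent and uniform given the weights and the other $p$-values. Then $\FDR\le\alpha\E(\bar W)$. If $\alpha\max_jW_j\le1$, equality holds, and $V(k)=\sum_{j\in\cH_0}I(P_j\le\alpha W_jk/d)$ satisfies
\[
\PP\Big\{\max_{K\le k\le d}|V(k)/k-\alpha\bar W|>\epsilon\Big\}\le1/(K\epsilon^2).
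\]
\end{lemma}

Let $j\in\cH_0$. By (b), the law of $y$ given $\bz$ depends only on $\bx_{-j}$. With (a), this shows that exchanging $x_j$ and $\tilde x_j$ preserves the law of $(\bz,y)$, as in Lemma 3.2 of \citet{CFJL}. In row $i$, the exchange reverses $\xi_{i,j}$. It fixes $y_i$, $\bu_i$, every $|v_{i,k}|$ and the other signs.

The rows are independent. The masks are generated from the pilot sample and external randomness. Hence $\{\xi_{i,j}:i\in[n_1],j\in\cH_0\}$ are independent fair signs given all the remaining variables. In particular, the hidden ones among them are independent and fair given
\[
\mathcal G=\cF\vee\sigma(\xi_{i,j},U_{2,j}:i\in[n_1],\ j\in\cH_1).
\]
Now $\zeta^{(2)}_{i,j}=\xi_{i,j}c_{i,j}$, where $c_{i,j}=\chi_{i,j}m_{i,j}|v_{i,j}|r_i$ is $\cF$-measurable and vanishes unless $\xi_{i,j}$ is hidden. Given $\cF$, the variable $P_j^{(2)}$ thus depends only on $U_{2,j}$ and the hidden signs in column $j$. It is $\mathcal G$-measurable for $j\in\cH_1$. For $j\in\cH_0$, it is the randomized upper-tail probability of $|t_{2,j}|$ under its conditional law, and so it is uniform. Different columns use disjoint sets of variables, which gives conditional independence. Lemma \ref{l1} now yields Theorem \ref{t1} and the general assertions of Theorem \ref{t2}.

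For (i), $W_j=\phi(Q_j)$ with $\phi$ nonincreasing and $\int_0^1\phi=1$. The $k$th smallest $Q_j$ is at least $k/d$. Therefore $\bar W\le d^{-1}\sum_k\phi(k/d)\le1$.

For (ii), condition on the pilot sample, the row types and the masks, and let $j\in\cH_0$. In a closed row, $a_{i,j}=u_{i,j}-\E(u_{i,j}\mid\bu_{i,-j})$ is centered normal and independent of $(\bu_{i,-j},\bv_i)$. The law of $y_i$ given $\bz_i$ depends only on $(\bu_{i,-j},\bv_i)$. So $a_{i,j}$ is independent of $(\bu_{i,-j},\bv_i,y_i)$, and $r_i+b_ja_{i,j}$ is a function of this triple. In an open row the same reasoning applies with $(\bx_{i,-j},y_i)$. The scores $\zeta^{(1)}_{i,j}$ are therefore symmetric and independent across $i$. Hence $P^{(1)}_j$ is uniform and $\E(W_j)=1$. \qed

\subsection{Proof of Theorem \ref{t3}}\label{a2}

\begin{lemma}\label{l2}
Let Conditions \ref{c1}--\ref{c3} hold, with $\eta\le\eta_0$ for a sufficiently small $\eta_0$. On a pilot event of probability tending to one, the pilot sample divides $[d]$ into weak, strong and exceptional indices. There are $o(s)$ exceptional indices, and no null index is strong. Assertions {\rm(i)--(iii)} hold conditionally on the pilot sample, uniformly over this event and over $j$ and $x$.
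\begin{itemize}
\item[\rm(i)] If $j$ is strong, then $\mu_{l,j}^2/L\to\infty$, and $t_{l,j}^2/L\to\infty$ in probability, for $l=1,2$.
\item[\rm(ii)] If $j$ is weak, $x\ge0$ and $\emptyset\ne\mathcal L\subseteq\{1,2\}$, then
\[
\PP\Big\{\Big(\sum_{l\in\mathcal L}t_{l,j}^2\Big)^{1/2}\ge x\Big\}\ge\Phi\Big\{(1-C\eta)\Big(\sum_{l\in\mathcal L}\mu_{l,j}^2\Big)^{1/2}-(1+C\eta)x\Big\}-o(1).
\]
\item[\rm(iii)] If $j$ is weak and null, then $\PP\{|t_{1,j}|\ge(1+2\eta)x\}\le3e^{-x^2/2}$ for $0\le x\le\sqrt{2L}$.
\end{itemize}
If $\theta=1$ and $\eta\to0$, then also, for $l=1,2$,
\begin{equation}\label{close}
\frac1d\sum_{j=1}^d\big|P_j^{(l)}-G(|\mu_{l,j}+N_{l,j}|)\big|=\op(1).
\end{equation}
Here, using the closed-row formula for $a_{i,j}$ in all $n$ rows,
\begin{equation}\label{noise}
N_{1,j}=\frac{\sum_{i=1}^na_{i,j}\varepsilon_i}{\sigma(nJ_{1,j})^{1/2}},\qquad
N_{2,j}=\frac{\sum_{i=1}^nv_{i,j}\varepsilon_i}{\sigma(nJ_{2,j})^{1/2}}.
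\end{equation}
\end{lemma}

Condition on a pilot sample in this event. Since $s=o(d)$, we have $L\to\infty$. The proof has three steps.

\medskip\noindent{\bf Step 1: a fixed threshold suffices.}
Let $B=\{j\in\cH_1:P_j^{(2)}\le\alpha W_je^{-L}/L\}$. Recall that $s/d=e^{1-L}$. If $|B|\ge s/L$, then $k=|B|$ qualifies in \eqref{wbh}, and all of $B$ is rejected. Hence
\begin{equation}\label{fixed}
\Psi\ge\frac1s\sum_{j\in\cH_1}\PP(j\in B)-\frac1L.
\end{equation}

\noindent{\bf Step 2: the ranks.}
Put $\ell_j=\min[t_{1,j}^2/\{2(1+2\eta)^2\},L]$. Let $k\in[0,L]$ be an integer. By Lemma \ref{l2}(iii) and Markov's inequality, with probability at least $1-3/L^2$, at most $L^2de^{-k}$ weak nulls have $\ell_j\ge k$. There are at most $2s=2de^{1-L}$ indices that are not weak nulls. Take a union bound over $k$, and then set $k=\lfloor\ell_j\rfloor$. With probability tending to one,
\begin{equation}\label{ranks}
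Q_j\le(L^2+2e)e^{-\lfloor\ell_j\rfloor}\le L^3e^{-\ell_j}\quad\text{for all }j.
\end{equation}
On this event, the weights of Algorithm 3 satisfy $W_j\ge2e^{\ell_j}/\{L^3(L+2)^2\}\ge L^{-5}e^{\ell_j}$.

\medskip\noindent{\bf Step 3: the individual signals.}
Put $\tau=(2L+14\log L)^{1/2}=\sqrt{2L}+o(1)$. Suppose that \eqref{ranks} holds and that
\begin{equation}\label{both}
\min(t_{1,j}^2,t_{2,j}^2)\ge20\log L.
\end{equation}
For large $n$, \eqref{hoef} and \eqref{ranks} give $W_j\ge1$ in Algorithm 1 and in both versions of Algorithm 2. For these algorithms, a nonnull $j$ thus belongs to $B$ if $|t_{2,j}|\ge\tau$.

For Algorithm 3, suppose instead that $(t_{1,j}^2+t_{2,j}^2)^{1/2}\ge(1+2\eta)\tau$. Then $\ell_j+t_{2,j}^2/2\ge L+7\log L$; when $\ell_j=L$, this follows from \eqref{both}. Consequently $P_j^{(2)}/W_j\le2L^{-2}e^{-L}$, and again $j\in B$.

By Lemma \ref{l2}(i), a strong index meets these requirements with probability tending to one. For a weak index, let $\bar\mu=|\mu_{2,j}|$ for Algorithms 1 and 2, and $\bar\mu=(\mu_{1,j}^2+\mu_{2,j}^2)^{1/2}$ for Algorithm 3. If $\bar\mu\le\sqrt L$, its term in $\psi$ is $o(1)$. Otherwise both $|\mu_{l,j}|$ exceed $c\sqrt L$. Lemma \ref{l2}(ii) then shows that \eqref{both} holds with probability tending to one, and that
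\[
\PP(j\in B)\ge\Phi\{(1-C\eta)\bar\mu-(1+C\eta)\tau\}-o(1)\ge\Phi\{\bar\mu-(1+3C\eta)\tau\}-o(1).
\]
The last inequality is immediate if $\bar\mu\le2\tau$. If $\bar\mu>2\tau$, the middle expression tends to one for small $\eta_0$. Substituting in \eqref{fixed} and dropping the $o(s)$ exceptional indices completes the proof. \qed

\subsection{Proof of Theorem \ref{t4}}

We use a standard change of measure; see \citet{SC} for its use in support recovery. Let $\mathbb Q$ be the law with zero coefficients and error variance $\sigma^2(1+\omega)$, where $\omega=\bbeta^\top\bS\bbeta/\sigma^2$. Then
\[
\log\frac{{\rm d}\PP}{{\rm d}\mathbb Q}=\mathcal K+\frac1{2\sigma^2}\sum_{i=1}^n\Big(\frac{y_i^2}{1+\omega}-\varepsilon_i^2\Big),\qquad \mathcal K=\frac n2\log(1+\omega).
\]
Under $\PP$, this has mean $\mathcal K$ and variance $n\omega/(1+\omega)\le2\mathcal K$. Knockoffs and auxiliary randomization do not change the likelihood ratio.

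(i) Since $x^{-1}\log(1+x)$ decreases, $\mathcal K\le\rho sL$ with $\rho=(2c_0)^{-1}\log\{1+2(1+\epsilon)^2c_0\}$. Choose $\epsilon$ so that $\rho<1$. Fix $\rho<\rho'<\rho''<1$ and $A>1/(1-\alpha)$.

Draw the support $\cH_1$ uniformly at random. Under $\mathbb Q$, it is independent of the rejection set $S$. The event $E=\{|S|\le As,\ |S\cap\cH_1|\ge\rho''s\}$ therefore satisfies
\[
\mathbb Q(E)\le2^s(As/d)^{\rho''s}=\exp[-\{\rho''-o(1)\}sL].
\]
By Chebyshev's inequality, $\PP(E)\le e^{\rho'sL}\mathbb Q(E)+o(1)\to0$. If $|S|>As$, then $\FDP\ge1-1/A$. Thus $\PP(|S|>As)\le\alpha'+o(1)$, where $\alpha'=\alpha A/(A-1)<1$. The average power over $\mathcal B$ is at most $\alpha'+(1-\alpha')\rho''+o(1)$, which proves (i).

(ii) Under $\mathbb Q$ the $p$-values are independent and uniform. By data processing, and superadditivity of relative entropy with respect to a product measure, their marginal relative entropies from the uniform law sum to at most $\mathcal K$. Apply data processing again to $I\{P_j\le G(\tau_j)\}$. The $j$th relative entropy is at least $\PP\{P_j\le G(\tau_j)\}\log\{1/G(\tau_j)\}-\log2$. Finally, $G(\tau)\le e^{-\tau^2/2}$. \qed

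\subsection{Proof of Theorem \ref{t5}}\label{a4}

Take $\theta=1$ in $\mu_{l,j}$ and \eqref{noise}. Let $\cE$ be generated by all the $\varepsilon_i$, $\bu_i$ and $|v_{i,j}|$. For $\Xi\sim\mathcal N(0,1)$, put $H(\mu,x)=\PP\{G(|\mu+\Xi|)\le x\}$. Its derivative in $x$ is $e^{-\mu^2/2}\cosh\{\mu G^{-1}(x)\}$. So $H(\mu,\cdot)$ is concave, strictly so if $\mu\ne0$, and $H(\mu,x)\ge x$.

\begin{lemma}\label{l3}
Under the conditions of Theorem \ref{t5}, there are independent $\mathcal N(0,1)$ variables $\Xi_1,\ldots,\Xi_d$, independent of $\cE$, with $\max_j|N_{2,j}-\Xi_j|=\op\{(\log d)^{-1/2}\}$. Moreover, with $T_{1,j}=\mu_{1,j}+N_{1,j}$ and $T_{2,j}=\mu_{2,j}+\Xi_j$,
\[
t^\db_{l,j}=[1+\op\{(\log d)^{-1}\}]\,[T_{l,j}+\op\{(\log d)^{-1/2}\}],
\]
where the bounds hold for the maxima of the remainders over $l$ and $j$.
\end{lemma}

\begin{lemma}\label{l4}
Assume the conditions of Theorem \ref{t5}. Let $A=\{j:|T_{1,j}|\ge c_n\}$, where $c_n\to G^{-1}(\lambda)$ and $\lambda\in(0,1]$. On an event determined by $\mathbf U=(\bu_i)_{i\le n}$, of probability tending to one, the following hold uniformly in $j$ and $B\subseteq[d]$:
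\[
\PP(j\in A\mid\mathbf U)=H(\mu_{1,j},\lambda)+o(1),\qquad
{\rm Var}(|A\cap B|\mid\mathbf U)\le C(|B|^{3/2}+\varrho|B|^2).
\]
\end{lemma}

Let $\lambda=1$ for Algorithm 1 and $\lambda=\alpha^{1/2}$ for Algorithm 2. Put $\gamma=\alpha/\lambda<1$ and $P_j^\circ=G(|T_{2,j}|)$. Let $S$ be the actual rejection set. The proof has four steps.

\medskip\noindent{\bf Step 1: two procedures that bracket $S$.}
For $\delta>0$, put $\gamma^\pm=(1\pm\delta)\gamma$ and $A^\pm=\{j:|T_{1,j}|\ge G^{-1}(\lambda)\mp\delta\}$. For Algorithm 1, put $A^\pm=[d]$ instead. These sets are $\cE$-measurable.

For large $d$, the critical values $G^{-1}(\gamma k/d)$, $k\in[d]$, lie in $[G^{-1}(\gamma),2\sqrt{\log d}]$. Also $|(\log G)'(t)|\le1+t$ for $t\ge0$. By Lemma \ref{l3}, there is a deterministic $\delta=\delta_n\to0$ such that the following holds with probability tending to one. The actual screened set lies between $A^-$ and $A^+$, and for all $j,k\in[d]$,
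\[
P_j^\circ\le\gamma^-k/d\ \Longrightarrow\ G(|t^\db_{2,j}|)\le\gamma k/d\ \Longrightarrow\ P_j^\circ\le\gamma^+k/d.
\]
Apply \eqref{wbh} to the $P_j^\circ$ with $\alpha W_j=\gamma^\pm I(j\in A^\pm)$. Let $S^\pm$ be the rejection sets and $V^\pm$ the counts in Lemma \ref{l1}. On the event above,
\[
S^-\subseteq S\subseteq S^+,\qquad V^-(|S|)\le|S\cap\cH_0|\le V^+(|S|).
\]
Lemma \ref{l4} gives $\gamma^\pm|A^\pm\cap\cH_0|/d=\pi_0\alpha+\op(1)$. By Lemma \ref{l1}, the FDR of $S^+$ is $\pi_0\alpha+o(1)$. The same lemma shows that, for fixed $K$ and $\epsilon$,
\begin{equation}\label{many}
\limsup_n\PP\{|S|\ge K,\ |\FDP(S)-\pi_0\alpha|>2\epsilon\}\le2/(K\epsilon^2),
\end{equation}
and likewise for $S^+$. This proves the second assertion of the theorem.

\medskip\noindent{\bf Step 2: $|S^+\setminus A^-|/(|S^+|\vee1)=\op(1)$.}
Let $B_k$ consist of the $\min(k,d)$ indices with the smallest $P_j^\circ$. These sets are independent of $\cE$, and $S^+=A^+\cap B_k$ for some $k\le d$. Fix $\epsilon<\lambda/2$ and an integer $i_0$, and condition on $\mathbf U$ and the $\Xi_j$.

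By Lemma \ref{l4} and Chebyshev's inequality, both counts $|A^\pm\cap B_{2^i}|$ are within $\epsilon2^i$ of their conditional means for all $i_0\le i\le1+\log_2d$, except with probability
\[
C\epsilon^{-2}(2^{-i_0/2}+\varrho\log d)+o(1).
\]
On this event, if $2^i\le k<2^{i+1}$ with $i\ge i_0$, then
\[
|S^+\setminus A^-|\le\{2\epsilon+o(1)\}2^{i+1},\qquad |S^+|\ge\{\lambda-\epsilon-o(1)\}2^i.
\]
For smaller $k$, note that $(A^+\setminus A^-)\cap B_{2^{i_0}}$ is empty with probability tending to one. Since $\varrho\log d\to0$, the claim follows on letting $n\to\infty$, then $i_0\to\infty$, and then $\epsilon\to0$.

\medskip\noindent{\bf Step 3: $\PP\{|S^-|<\min(|S^+|,K)\}\to0$ for fixed $K$.}
Condition on $\cE$ and on $S^+=B$, where $r=|B|\ge1$. The event $S^+=B$ requires $P_j^\circ\le\gamma^+r/d$ for all $j\in B$, and otherwise restricts only the $p$-values outside $B$. The variables $X_j=dP_j^\circ/(\gamma^+r)$, $j\in B$, are therefore conditionally independent. Their distribution functions are concave on $[0,1]$, so they are stochastically no larger than uniform variables.

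Put $r'=|B\cap A^-|$ and $a=\gamma^-r'/(\gamma^+r)<1$. By Step 2, $(1-a)I(S^+\ne\emptyset)=\op(1)$. We may thus assume $a>K/(K+1)$. This implies $\min(r',K)=\min(r,K)$.

The inequality $P_j^\circ\le\gamma^-k/d$ is the same as $X_j\le ak/r'$. Hence $|S^-|$ stochastically dominates the number $R'$ of BH rejections at level $a$ among $r'$ independent uniform variables. The law of $R'$ is known \citep{FR}, but we need only a simple bound.

Let $k<r'$. The event $R'=k$ requires exactly $k$ of the variables to lie below $ak/r'$. Given this, the others are uniform on $(ak/r',1)$. After rescaling, they must produce no BH rejection at level $a'=a(r'-k)/(r'-ak)$. By Lemma \ref{l1} with all hypotheses null, this has probability
\[
1-a'=\frac{r'(1-a)}{r'-ak}\le(k+1)(1-a).
\]
Thus $\PP\{R'<\min(r',K)\}\le K^2(1-a)$. Bounded convergence proves the claim.

\medskip\noindent{\bf Step 4: conclusion.}
Fix $K$. By Steps 1 and 3, with probability tending to one, either $S=S^+$ or both sets have at least $K$ elements. Applying \eqref{many} and letting $K\to\infty$ gives $\FDP(S)-\FDP(S^+)=\op(1)$. Hence $\FDR=\pi_0\alpha+o(1)$. \qed

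\subsection{Proof of Theorem \ref{t6}}\label{a5}

We keep the notation of Section \ref{a4}. The assumptions imply $s(\log d)^3\ll n$, so Condition \ref{c3} holds.

(i) We have $|S^+|\le s+V^+(|S^+|)$. By Lemma \ref{l1}, with probability $1-O(1/K)$, $V^+(k)\le(1+\gamma)k/2$ for all $k\ge K$. Hence $|S^+|=\Op(s)$. With probability tending to one, every $j\in S^+$ therefore has $|T_{2,j}|\ge G^{-1}(sL/d)=\sqrt{2L}+o(1)$. This gives $\Psi^\db\le\psi(\mathbf J_2,0)+o(1)$.

For the reverse inequality, apply \eqref{fixed} to $S^-$. The threshold there is $G^{-1}(\gamma^-e^{-L}/L)=\sqrt{2L}+o(1)$. Indices with $|\mu_{2,j}|\le\sqrt L$ contribute $o(1)$ to $\psi$, and each other index lies in $A^-$ with probability tending to one. The same two bounds give the oracle power stated before Theorem \ref{t3}.

(ii) By passing to subsequences, we may assume that $s/d\to\pi_1$. If $\pi_1=0$, the claim follows from (i) and Theorem \ref{t3}, because $\eta\sqrt L\to0$.

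Suppose that $\pi_1>0$. Along a further subsequence, the empirical law of $(|\mu_{1,j}|,|\mu_{2,j}|)_{j\in\cH_1}$ converges to a law $\Pi$ on $[0,\infty]^2$. With $H(\infty,\cdot)=1$, define
\[
F_1(x)=\pi_1\int H(\mu_1,\lambda)H(\mu_2,x)\,{\rm d}\Pi,\qquad F(x)=(1-\pi_1)\lambda x+F_1(x).
\]
Fix $x\in(0,1)$, and count the indices with $G(|T_{1,j}|)\le\lambda$ and $G(|T_{2,j}|)\le x$. Apply Lemma \ref{l4} conditionally on the $\Xi_j$, and then the law of large numbers for the $\Xi_j$. The count divided by $d$ tends to $F(x)$ in probability, and its nonnull part tends to $F_1(x)$. These limits are continuous in $(\lambda,x)$. By Lemma \ref{l3} and \eqref{close}, they are the same for the debiased $p$-values and for the $P_j^{(l)}$. By monotonicity, the convergence is locally uniform in $x$.

The ratio $F(x)/x$ is either strictly decreasing or a constant at most $1<1/\gamma$. For both families of $p$-values, the cutoff $\gamma R/d$ therefore tends in probability to
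\[
x^*=\sup\{x\in(0,1):F(x)\ge x/\gamma\},\qquad \sup\emptyset=0.
\]
Both powers tend to $F_1(x^*)/\pi_1$ if $x^*>0$, and to zero otherwise.

(iii) By \eqref{close} and Lemma \ref{l4}, the bounded variable $\bar W$ equals $\pi_0+\op(1)$. Theorem \ref{t2} gives the result. \qed

\section{Proofs of Lemmas \ref{l1}--\ref{l4}}\label{B}

\subsection{Proof of Lemma \ref{l1}}

Condition on the weights and the nonnull $p$-values. Let $j$ be null with $W_j>0$, and let $R_j$ be the value of $R$ when $P_j$ is replaced by zero. Then $j$ is rejected if and only if $P_j\le\alpha W_jR_j/d$, and in that case $R=R_j$. Since $R_j$ is independent of $P_j$, the contribution of $j$ to the FDR is $\E\{\min(1,\alpha W_jR_j/d)/R_j\}$. This is at most $\alpha W_j/d$, with equality if $\alpha W_j\le1$.

If $\alpha\max_jW_j\le1$, then $V(k)/k$ is a martingale as $k$ decreases from $d$ to $K$. Its mean is $\alpha\bar W$, and its variance at $K$ is at most $\alpha\bar W/K\le1/K$. Kolmogorov's maximal inequality for martingales completes the proof. \qed

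\subsection{Proof of Lemma \ref{l2}}

By scaling, take $\sigma=1$. Choose $\epsilon_n\to0$ so that, with probability tending to one, $|\bb-\bbeta|_2^2\le\epsilon_n\eta$ and $1/2\le\hat\sigma^2\le2$. Condition on such a pilot sample. Call $j$ \emph{weak} if $w_j\le h$. Call it \emph{strong} if $w_j>h$ and $|b_j-\beta_j|\le|b_j|/2$, and \emph{exceptional} otherwise. A null index cannot be strong.

If some index is not weak, then $h<1$ and the constraint in \eqref{rates} is an equality. Hence $\eta\le sh+2\epsilon_n\eta$, and for large $n$,
\begin{equation}\label{hlow}
h\ge\eta/(2s).
\end{equation}
An exceptional index has $(b_j-\beta_j)^2>b_j^2/4>h/8$. So there are at most $16\epsilon_ns$ of them.

\medskip\noindent{\bf Moments of the scores.}
Fix $j$ and drop the row index. Write $\zeta_l=\zeta^{(l)}_{i,j}=g_l(\varepsilon+f_l)$, where
\[
g_1=\chi_ja_j,\quad g_2=\chi_jm_jv_j,\quad
f_2=\bx^\top(\bbeta-\bb)+\sum_km_kb_kv_k,\quad f_1=f_2+b_ja_j.
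\]
Let $\mathcal M$ consist of the row type and its masks. Given $\mathcal M$, each $g_l$ and $f_l$ is a linear form in $\bz$. We have $\E(v_jx_k)=\E(v_jv_k)=I(j=k)D_j/2$ and $\E(a_jx_k\mid\mathcal M)=I(j=k)\E(a_j^2\mid\mathcal M)$. In a closed row, $a_j$ is uncorrelated with $\bv$, and in an open row the masks vanish. These facts give
\[
\E(g_lf_l\mid\mathcal M)=\beta_j\E(g_l^2\mid\mathcal M),\qquad \E(g_1g_2)=0.
\]

Let $\Upsilon=\sum_{k\ne j}m_kw_k$. Given the row type and $m_j$, its mean is at most $\eta$. So $\chi_j=0$ has conditional probability at most $\eta$. When $\chi_j=1$, each $k\ne j$ with $m_k=1$ has $w_k<1$, and hence $\sum_{k\ne j}m_kb_k^2\le2\Upsilon<2$. In that case, by Condition \ref{c2}, the squared sub-Gaussian norms of $g_l$ and $f_l$ given $\mathcal M$ are at most $C$ and $C(\eta+b_j^2+\Upsilon)$.

Put $q=1$ if $l=1$, and $q=q_j$ if $l=2$. We conclude that
\begin{equation}\label{mom}
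\begin{gathered}
\E(\zeta_l)=\beta_j\E(g_l^2),\qquad \E(\zeta_l^2)=\E(g_l^2)+\E(g_l^2f_l^2),\\
(1-\eta)qJ_{l,j}\le\E(g_l^2)\le qJ_{l,j},\qquad \E(g_l^2f_l^2)\le Cq(\eta+b_j^2).
\end{gathered}
\end{equation}
Also $c\le J_{l,j}\le C$, and the scores are independent and identically distributed across rows.

\medskip\noindent{\bf Strong indices.}
By \eqref{hlow}, \eqref{mom} and $q_jw_j=h$,
\[
\Lambda:=\frac{n_1\{\E(\zeta_l)\}^2}{\E(\zeta_l^2)}\ge\frac{cnqb_j^2}{1+b_j^2}\ge cnh\ge\frac{cn\eta}s\gg L.
\]
Likewise $\mu_{l,j}^2\ge cnh\gg L$. By Chebyshev's inequality, the sum of the scores is at least $n_1|\E(\zeta_l)|/2$ in absolute value, except with probability $4/\Lambda$. By Markov's inequality, the sum of their squares is at most $n_1\E(\zeta_l^2)(\Lambda/L)^{1/2}$, except with probability $(L/\Lambda)^{1/2}$. On these events $t_{l,j}^2\ge(\Lambda L)^{1/2}/4$. This proves (i).

\medskip\noindent{\bf Weak indices.}
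Here $q_j=1$, and $w_j\le\eta$ by \eqref{rates}. Thus $b_j^2+\beta_j^2\le C\eta$, and $\zeta_l$ has bounded sub-exponential norm. By \eqref{mom},
\[
\E(\zeta_l)=\{1+O(\eta)\}\beta_jJ_{l,j},
\]
and both $\E(\zeta_l^2)$ and ${\rm Var}(\zeta_l)$ equal $\{1+O(\eta)\}J_{l,j}$. Since $\E(\zeta_1\zeta_2)=\E(g_1f_1g_2f_2)$, the Cauchy--Schwarz inequality gives ${\rm Cov}(\zeta_1,\zeta_2)=O(\eta)$.

Let $Y_l$ be the centered and standardized sum of the scores. Put
\[
\nu_l=n_1^{1/2}\E(\zeta_l)\{{\rm Var}(\zeta_l)\}^{-1/2}=\{1+O(\eta)\}\mu_{l,j}.
\]
The average squared score is within $\eta$ of its mean, except with probability $C/(n\eta^2)=o(1)$. On this event,
\begin{equation}\label{exp}
t_{l,j}=\{1+O(\eta)\}(\nu_l+Y_l).
\end{equation}
Let $\boldsymbol\nu=(\nu_l)_{l\in\mathcal L}$ and $\mathbf Y=(Y_l)_{l\in\mathcal L}$. Choose a unit vector $\mathbf e$ with $\mathbf e^\top\boldsymbol\nu=|\boldsymbol\nu|_2$. Then $|\boldsymbol\nu+\mathbf Y|_2\ge|\boldsymbol\nu|_2+\mathbf e^\top\mathbf Y$. The variable $\mathbf e^\top\mathbf Y$ has variance $1+O(\eta)$, so the Berry--Esseen theorem gives (ii).

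If $j$ is also null, then $\E(\zeta_1)=0$. For $x\le\sqrt{2L}$ we have $x/\sqrt n=o(\eta)$. Bernstein's inequality gives, for large $n$,
\[
\PP\{|Y_1|\ge(1+\eta)x\}\le2\exp\Big\{-\frac{(1+\eta)^2x^2}{2(1+Cx/\sqrt n)}\Big\}\le2e^{-x^2/2}.
\]
By the lower-tail inequality for nonnegative variables with bounded second moments, the average squared score is below $(1-\eta)\E(\zeta_1^2)$ with probability at most $e^{-cn\eta^2}\le e^{-L}$. Since $(1+\eta)(1-\eta)^{-1/2}\le1+2\eta$ for small $\eta$, assertion (iii) follows.

\medskip\noindent{\bf Proof of \eqref{close}.}
The pilot rows contribute a term of mean square $n_2/n\to0$ to $N_{l,j}$. Since $G$ is Lipschitz, we may delete them. The exceptional indices contribute $o(1)$ to the average. For a strong index, both terms in \eqref{close} tend to zero in probability, by (i) and \eqref{hoef}.

For a weak index, \eqref{mom} gives $\E(\zeta_1-a_j\varepsilon)^2+\E(\zeta_2-v_j\varepsilon)^2\le C\eta$. Hence $Y_l=N_{l,j}+\op(1)$. By \eqref{exp}, $G(|t_{l,j}|)=G(|\mu_{l,j}+N_{l,j}|)+\op(1)$. This is uniform in $\mu_{l,j}$, because both sides tend to zero if $|\mu_{l,j}|\to\infty$. The Berry--Esseen theorem under $\PP^*$ gives
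\[
|P_j^{(l)}-G(|t_{l,j}|)|\le C\max_i|\zeta_{i,j}^{(l)}|\Big\{\sum_i(\zeta_{i,j}^{(l)})^2\Big\}^{-1/2}=\op(1).
\]
All these probability bounds are uniform in $j$. Taking expectations and averaging proves \eqref{close}. \qed

\subsection{Proof of Lemma \ref{l3}}

Write $\bTh_0=\bG^{-1}$ and $s_0=s\vee1$. We use the following facts from \citet{CLTZ}: see their Theorem T1 and its proof, and their Lemma L4. None of them involves the signal condition. The debiased estimator $\hat{\boldsymbol\gamma}^{\rm(bc)}$ of $\boldsymbol\gamma_0=(\bbeta^\top,\mathbf0^\top)^\top$ satisfies
\begin{gather*}
|n^{1/2}(\hat{\boldsymbol\gamma}^{\rm(bc)}-\boldsymbol\gamma_0)-n^{-1/2}\hat\bTh^\top\bZ^\top\beps|_\infty=\Op(s_0n^{-1/2}\log d),\\
|\hat\bTh^\top\hat\bG\hat\bTh-\bTh_0|_\infty=\Op(\varrho),\qquad |\hat\sigma_\db/\sigma-1|=\Op(s_0^{1/2}\varrho).
\end{gather*}
Also, with probability tending to one, $\|\hat\bTh\|_1\le M$ and $|\hat\bG\bTh_0-\bI_{2d}|_\infty\le\varrho_2$. Under our assumptions, the first displayed bound is $\op\{(\log d)^{-1/2}\}$, and the other two are $\op\{(\log d)^{-1}\}$.

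On this event, each column $\mathbf c$ of $\hat\bTh-\bTh_0$ satisfies $\mathbf c^\top\hat\bG\mathbf c\le|\mathbf c|_1|\hat\bG\mathbf c|_\infty\le4M\varrho_2$. A Gaussian union bound given $\bZ$ yields
\[
|n^{-1/2}(\hat\bTh-\bTh_0)^\top\bZ^\top\beps|_\infty=\Op\{(\varrho\log d)^{1/2}\}=\op\{(\log d)^{-1/2}\},
\]
because $(\log d)^5\ll n$. Moreover, $\bT\bTh_0\bT^\top={\rm diag}(\bS_u^{-1},2\bD^{-1})$, and the two blocks of $\bT\bTh_0\bz$ are $\bS_u^{-1}\bu$ and $2\bD^{-1}\bv$. This proves the stated expansion with $N_{2,j}$ in place of $\Xi_j$.

It remains to construct the $\Xi_j$. By (a) and the independence of $\beps$ and $\bZ$, all $nd$ signs $\xi_{i,j}$ are independent and fair given $\cE$. This includes the nonnull columns. Write
\[
N_{2,j}=\varsigma_jX_j,\qquad X_j=\sum_ic_{i,j}\xi_{i,j},\qquad \sum_ic_{i,j}^2=1,\qquad \varsigma_j^2=\frac{\sum_iv_{i,j}^2\varepsilon_i^2}{n\sigma^2J_{2,j}},
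\]
with $\cE$-measurable coefficients. Bernstein's inequality given $\beps$, together with sub-Gaussian maximal bounds, gives
\begin{gather*}
\max_j|\varsigma_j^2-1|=\Op(\varrho+n^{-1}\log d\log n)=\op\{(\log d)^{-1}\},\\
\bar c:=\max_{i,j}|c_{i,j}|=\Op[\{n^{-1}\log(nd)\log n\}^{1/2}]=\op\{(\log d)^{-3/2}\}.
\end{gather*}
Let $\Phi(\Xi_j)$ be the probability integral transform of $X_j$ given $\cE$, with independent randomization at atoms. The $\Xi_j$ are then independent standard normal variables, independent of $\cE$.

Theorem 2.3 of \citet{JSW}, applied to the summands $c_{i,j}\xi_{i,j}$, states that
\[
\frac{\PP(X_j\ge x\mid\cE)}{1-\Phi(x)}=1+O\{(1+x)^3\bar c\}\qquad(0\le x\le\bar c^{-1/3}),
\]
with an absolute implied constant. By taking limits from the right, the same estimate holds for $\PP(X_j>x\mid\cE)$ in the interior of this range. By Hoeffding's inequality, $\max_j|X_j|\le2\sqrt{\log d}$ with probability at least $1-2/d$. For $x\ge0$, the normal hazard rate is at least $c(1+x)$ on $[x-1,x+1]$. Using symmetry for negative values, we obtain, with probability tending to one,
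\[
\max_j|\Xi_j-X_j|\le C\bar c\max_j(1+|X_j|)^2=\op\{(\log d)^{-1/2}\}.
\]
Finally, $\max_j|N_{2,j}-X_j|=\op\{(\log d)^{-1/2}\}$ by the bound on $\varsigma_j$. \qed

\subsection{Proof of Lemma \ref{l4}}

Given $\mathbf U$, the $N_{1,j}$ are jointly normal with mean zero and covariances $n^{-1}\sum_ia_{i,j}a_{i,k}/(J_{1,j}J_{1,k})^{1/2}$. Let $(\rho_{j,k})$ be the correlation matrix associated with $\bS_u^{-1}$. By Bernstein's inequality, with probability tending to one, every one of these covariances is within $C\varrho$ of $\rho_{j,k}$. The diagonal entries give the first assertion.

The matrix $(\rho_{j,k})$ has bounded operator norm, so $\sum_{k\in B}|\rho_{j,k}|\le C|B|^{1/2}$ for each $j$. Gebelein's inequality states that functions of two jointly normal variables have absolute correlation at most that of the variables themselves. Applying it to the indicators $I(j\in A)$ gives
\[
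{\rm Var}(|A\cap B|\mid\mathbf U)\le C\sum_{j,k\in B}(|\rho_{j,k}|+\varrho)\le C(|B|^{3/2}+\varrho|B|^2).
\]
This completes the proof. \qed

\end{document}
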